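\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of instability for the magnetohydrodynamics system\\ at small magnetic Reynolds number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of I.~Bouya: for a dense set of periodic flows and every magnetic Reynolds number below a fixed threshold, the steady state without magnetic field is nonlinearly unstable in a large enough periodic box. The growing modes are roots of a scalar dispersion relation, which we locate with Rouch\'e's theorem. No perturbation theory of spectra is needed. A root can be missing only on a set of flows of codimension two, and this is why one dense set serves for all small Reynolds numbers at once.
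\end{abstract}

\noindent\textbf{Keywords:} magnetohydrodynamics, dynamo, $\alpha$-effect, nonlinear instability

\section{Introduction}

Larmor \cite{Larmor} suggested in 1919 that the magnetic field of the Sun is sustained by the motion of the conducting fluid inside it. The first theorems on the question, such as Cowling's \cite{Cowling}, ruled out the simplest configurations. Parker \cite{Parker} then proposed the mechanism now called the \emph{alpha effect}. A small-scale flow distorts a large-scale magnetic field, and the distortion produces an average electromotive force that can amplify the field.

For periodic flows this mechanism was analysed by Childress \cite{Childress} and by G.\,O.~Roberts \cite{Roberts}, who found growing fields for almost all flows at almost all conductivities. These works treat the velocity as given. The coupled nonlinear system was studied by G\'erard-Varet \cite{GV} in an asymptotic regime. Bouya \cite{Bouya} then obtained Lyapunov instability at fixed Reynolds numbers, and our purpose is to prove his theorem by a more elementary route.

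In dimensionless form, the velocity $U$ and the magnetic field $B$ obey
\begin{equation}\label{mhd}
\left\{\begin{aligned}
&\partial_tU+U\cdot\nabla U+\nabla p-R_e^{-1}\Delta U=(\nabla\wedge B)\wedge B+f,\\
&\partial_tB-\nabla\wedge(U\wedge B)-R_m^{-1}\Delta B=0,\qquad \nabla\cdot U=\nabla\cdot B=0,
\end{aligned}\right.
\end{equation}
where $R_e$ and $R_m$ are the hydrodynamic and magnetic Reynolds numbers. Let $\cH_0^\infty$ be the space of smooth, real, divergence-free fields of mean zero on $\T^3=\R^3/\Z^3$. Given $U_s\in\cH^\infty_0$, choose the force $f$ that makes $(U_s,0)$ a steady solution. The perturbation $(u,b)=(U-U_s,B)$ then satisfies
\begin{equation}\label{pert}
\left\{\begin{aligned}
&\partial_tu+U_s\cdot\nabla u+u\cdot\nabla U_s+\nabla p-R_e^{-1}\Delta u=(\nabla\wedge b)\wedge b-u\cdot\nabla u,\\
&\partial_tb-\nabla\wedge(U_s\wedge b)-R_m^{-1}\Delta b=\nabla\wedge(u\wedge b),\qquad \nabla\cdot u=\nabla\cdot b=0.
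\end{aligned}\right.
\end{equation}

We give $\cH_0^\infty$ its Fr\'echet distance $d(U,U')=\sum_{k\ge0}2^{-k}\min(1,\|U-U'\|_{H^k})$. Its unit ball $\{d(U,0)<1\}$ is contained in $\{\|U\|_{H^1}<1\}$, and this bound is all we need from it. For $T\in(\mathbb N^*)^3$, we write $\cH^s_T$ for the Sobolev space of order $s$ on $\prod_j\R/T_j\Z$.

\begin{theorem}\label{main}
There exist $R_m^0>0$ and a dense subset $\mathscr P$ of the unit ball of $\cH_0^\infty$ with the following property. Let $U_s\in\mathscr P$, $0<R_m<R_m^0$, $R_e>0$ and $s>3/2$. Then there are $T\in(\mathbb N^*)^3$, real divergence-free data $(u_0,b_0)\in\cH^s_T$ and constants $C_0,C>0$ such that, for every $\delta>0$, the solution $(u_\delta,b_\delta)$ of \eqref{pert} issued from $\delta(u_0,b_0)$ exists up to a time $t_\delta$ at which
\[
\|(u_\delta,b_\delta)(t_\delta)\|_{\cH^s_T}\ge C_0 .
\]
Moreover $t_\delta=-C^{-1}\ln\delta+O(1)$ as $\delta\to0$.
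\end{theorem}

This is Theorem~1 of \cite{Bouya}, where $s>5/2$ is assumed. The linear step there, as in the recent work of Coti Zelati, Sorella and Villringer \cite{CSV}, follows a triple eigenvalue through Riesz projections and Kato's perturbation theory. We instead eliminate the fluctuating field by a Neumann series, which leaves one scalar equation. The splitting into mean and fluctuation goes back to \cite{Roberts}. The closest precedent for our use of it is Bouya's later note \cite{Bouya2}, which combines an exact elimination with the implicit function theorem in the limit $R_m\to0$.

The order of the quantifiers needs care, since $\mathscr P$ does not depend on $R_m$ and $R_m^0$ does not depend on the flow. The classical sufficient condition for growth is that the symmetric part of the matrix $\alpha$ have a determinant $F\neq0$. In \cite[\S2.5.2]{Bouya} this is checked on the leading term in $R_m$, which gives it below a threshold depending on the flow. We do not see how to make that threshold uniform: if $F$ changes sign as $R_m$ varies, it still has a zero after a small change of the flow. We therefore introduce a second quantity $G$, which produces growth when $F=0$, and show that $F$ and $G$ vanish together only in codimension two. The growth rate is then of order $\eps^{3/2}$ at wave number $\eps$. This scaling was found for certain symmetric flows, through multiscale expansions, by Andrievsky, Chertovskih and Zheligovsky \cite{ACZ}.

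Section~\ref{sec:lin} constructs a growing magnetic mode. Section~\ref{sec:nonlin} deduces nonlinear instability by iterating the time-one map.

\section{Linear instability}\label{sec:lin}

After a change of time scale, the linearized magnetic equation depends only on $W=R_mU_s$. We call $W\in\cH_0^\infty$ a \emph{dynamo} if there are $\xi\in2\pi\Q^3$, a number $\lambda$ with $\Re\lambda>0$ and a nonzero $\beta\in C^\infty(\T^3;\C^3)$ such that $b(\theta)=e^{i\xi\cdot\theta}\beta(\theta)$ satisfies
\begin{equation}\label{eig}
\lambda b=\nabla\wedge(W\wedge b)+\Delta b,\qquad\nabla\cdot b=0 .
\end{equation}

\begin{theorem}\label{lin}
There exist $R_m^0>0$ and a dense subset $\mathscr P$ of the unit ball of $\cH_0^\infty$ such that $R_mU$ is a dynamo whenever $U\in\mathscr P$ and $0<R_m<R_m^0$.
\end{theorem}

In this section $\|\cdot\|$ is the norm of $H^1(\T^3)$, and $W$ may be any complex divergence-free field of mean zero in $H^1$. The dot product on $\C^3$ is bilinear, $p^2$ means $p\cdot p$, and Fourier coefficients are indexed by $k\in2\pi\Z^3$.

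\subsection{The linearized equation}

In Fourier variables, \eqref{eig} becomes
\begin{equation}\label{fourier}
\big(\lambda+(k+\xi)^2\big)\hat\beta(k)=i(k+\xi)\wedge\widehat{W\wedge\beta}(k),\qquad(k+\xi)\cdot\hat\beta(k)=0 .
\end{equation}
For $\xi\in\C^3$ and $\lambda\in\C$ with $|\xi|,|\lambda|<1$, define an operator $\cS=\cS(\xi,\lambda)$ by
\[
\widehat{\cS E}(0)=0,\qquad \widehat{\cS E}(k)=\frac{i(k+\xi)\wedge\hat E(k)}{\lambda+(k+\xi)^2}\quad(k\neq0).
\]
The denominator has modulus at least $|k|^2/2$. So $\cS$ gains one derivative, and as a map $L^2\to H^1$ it is uniformly bounded and holomorphic in $(\xi,\lambda)$. Since $\|W\wedge\beta\|_{L^2}\le C\|W\|\|\beta\|$, there is $r_0>0$ such that, for $\|W\|<r_0$ and $\bar\beta\in\C^3$, the equation $\beta=\bar\beta+\cS(W\wedge\beta)$ is solved in $H^1$ by the series $\beta=\sum_{m\ge0}(\cS W\wedge)^m\bar\beta$.

This field has mean $\bar\beta$, is smooth when $W$ is, and satisfies both equations of \eqref{fourier} for every $k\ne0$. Define the $3\times3$ matrix $\alpha=\alpha(\xi,\lambda)$ by
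\[
\alpha\bar\beta=\int_{\T^3}W\wedge\beta=\sum_{m\ge2}\alpha_m\bar\beta,\qquad \alpha_m\bar\beta=\int_{\T^3}W\wedge(\cS W\wedge)^{m-1}\bar\beta .
\]
There is no term $m=1$ because $W$ has mean zero. The matrix $\alpha$ is holomorphic in $(\xi,\lambda,W)$, and $\alpha_m$ is homogeneous of degree $m$ in $W$. If $W$ is real, so is $\alpha(0,0)$.

\subsection{Reduction to a scalar equation}

Write $\alpha\bar\beta=M\bar\beta+\gamma\wedge\bar\beta$, where $M=M(\xi,\lambda)$ is a symmetric matrix and $\gamma=\gamma(\xi,\lambda)$ is a vector. The remaining equations, those for $k=0$, are
\[
\xi\cdot\bar\beta=0,\qquad(\lambda+\xi^2+i\xi\cdot\gamma)\bar\beta=i\xi\wedge M\bar\beta .
\]
Let $\xi\ne0$ be real. Denote by $\det_\xi M$ the determinant of the quadratic form $M$ restricted to the plane $\xi^\perp$, in a real orthonormal basis. In such a basis, suitably oriented, the map $\bar\beta\mapsto i\xi\wedge M\bar\beta$ of $\xi^\perp$ has the matrix
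\[
i|\xi|\begin{pmatrix}-M_{12}&-M_{22}\\M_{11}&M_{12}\end{pmatrix},
\]
with trace $0$ and determinant $-\xi^2\det_\xi M$. Hence \eqref{eig} has a solution with $\bar\beta\ne0$ as soon as
\begin{equation}\label{disp}
D(\xi,\lambda):=(\lambda+\xi^2+i\xi\cdot\gamma)^2-\xi^2\,{\det}_\xi M=0 .
\end{equation}

\subsection{Small wave numbers}

Put $A=M(0,0)$ and $\gamma_0=\gamma(0,0)$. For $n\in\C^3$ let
\[
M'(n)=\frac{d}{d\eps}M(\eps n,-i\eps\, n\cdot\gamma_0)\Big|_{\eps=0},
\]
which is linear in $n$. With $\one=(1,1,1)$ and $\adj$ the adjugate matrix, we define
\begin{equation}\label{FG}
F(W)=\det A,\qquad G(W)=v\cdot M'(\one\wedge v)\,v,\qquad\text{where }v=(\adj A)\one .
\end{equation}
Both functions are holomorphic on $\{\|W\|<r_0\}$.

\begin{lemma}\label{crit}
If $W\in\cH_0^\infty$, $\|W\|<r_0$ and $(F,G)(W)\ne(0,0)$, then $W$ is a dynamo.
\end{lemma}

\begin{proof}
Here $A$ and $\gamma_0$ are real. Take a real unit vector $n$ and set $\xi=\eps n$, $\lambda=\eps(z-in\cdot\gamma_0)$ with $\eps>0$, so that $\Re\lambda=\eps\Re z$. For bounded $z$, Taylor's formula gives
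\begin{equation}\label{taylor}
\eps^{-2}D=\big(z+O(\eps)\big)^2-{\det}_n\big(A+\eps M'(n)\big)+O(\eps|z|+\eps^2).
\end{equation}

Suppose $F\neq0$. Two of the three eigenvalues of $A$ have the same sign. Let $n$ be orthogonal to the corresponding eigenvectors. Then $\eps^{-2}D\to z^2-\det_nA$ as $\eps\to0$, and $\det_nA>0$.

Suppose $F=0$ and $G\ne0$. Then $v\ne0$, $A\ne0$ and $Av=(\det A)\one=0$. For $n\perp v$, computing in the orthogonal basis $(v,n\wedge v)$ of $n^\perp$ gives
\[
{\det}_n\big(A+\eps M'(n)\big)=\eps\kappa+O(\eps^2),\qquad
\kappa=|v|^{-4}\,\big[v\cdot M'(n)v\big]\,\big[(n\wedge v)\cdot A(n\wedge v)\big].
\]
The first bracket is a nonzero linear form in $n\in v^\perp$, because $G\ne0$. The second is a nonzero quadratic form, because $A\ne0$ and $Av=0$. So we can choose $n$ with $\kappa\ne0$. Replacing $n$ by $-n$ if necessary, we have $\kappa\notin(-\infty,0]$. With $z=\sqrt\eps\,\zeta$, \eqref{taylor} now gives $\eps^{-3}D\to\zeta^2-\kappa$.

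In both cases the convergence is locally uniform and the limit has a root with positive real part. Fix $\eps$ small. By Rouch\'e's theorem, $D(\eps n,\cdot)$ has a zero inside, and none on, a circle contained in $\{\Re\lambda>0\}$. By Rouch\'e's theorem again, so does $D(\xi,\cdot)$ for any $\xi\in2\pi\Q^3$ close enough to $\eps n$.
\end{proof}

\subsection{The matrix $\alpha$ for a pair of ABC flows}

We now find a complex plane of flows on which $F$ and $G$ have an isolated common zero. Let $e_1,e_2,e_3$ be the canonical basis, with indices taken modulo $3$. For $\tau\in\C^2$ and $j=1,2,3$, put
\[
\Phi_j(y)=(\tau_1\cos2\pi y+j\tau_2\cos4\pi y)\,e_{j+1}+(\tau_1\sin2\pi y+j\tau_2\sin4\pi y)\,e_{j+2},
\]
and let
\[
V_\tau(\theta)=\Phi_1''(\theta_1)+\Phi_2''(\theta_2)+\Phi_3''(\theta_3).
\]
This is a sum of two ABC flows. It is linear in $\tau$ and belongs to $\cH_0^\infty$ for real $\tau$. One has $\Phi_j'\wedge\Phi_j''=\omega_je_j$ with $\omega_j=(2\pi)^3(\tau_1^2+8j^2\tau_2^2+6j\tau_1\tau_2\cos2\pi y)$, and therefore
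\begin{equation}\label{moments}
h_j:=\int_0^1\omega_j=(2\pi)^3(\tau_1^2+8j^2\tau_2^2),\qquad\int_0^1\omega_j\Phi_j=3(2\pi)^3j\,\tau_1^2\tau_2\,e_{j+1}.
\end{equation}

\begin{lemma}\label{plane}
For all small enough $\tau\in\C^2\setminus\{0\}$, we have $(F,G)(V_\tau)\ne(0,0)$.
\end{lemma}

\begin{proof}
Let $w\in\C^3$ satisfy $\xi\cdot w=0$, and set $\beta_\pm=\cS(\pm\xi,\lambda)(W\wedge w)$. Since $k\cdot\hat W(k)=0$,
\begin{equation}\label{bpm}
\hat\beta_\pm(k)=i\,\frac{(k\cdot w)\hat W(k)\mp(\xi\cdot\hat W(k))\,w}{\lambda+(k\pm\xi)^2}\qquad(k\ne0).
\end{equation}
The transpose of $\cS(\xi,\lambda)$ for the pairing $\int E\cdot E'$ is $\cS(-\xi,\lambda)$, as the symbol shows. Hence
\begin{align}
w\cdot\alpha_2w&=\int\det(w,W,\beta_+)=\sum_{k\ne0}\frac{i(k\cdot w)\det\big(w,\hat W(-k),\hat W(k)\big)}{\lambda+(k+\xi)^2},\label{a2}\\
w\cdot\alpha_3w&=-\int\det(\beta_-,W,\beta_+).\label{a3}
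\end{align}
The numerator in \eqref{a2} is even in $k$, so the sum is even in $\xi$.

\emph{Leading terms.} Take $W=V_\tau$. At $(\xi,\lambda)=(0,0)$ we have $\beta_+=-\sum_jw_j\Phi_j'(\theta_j)$, so $w\cdot\alpha_2w=\sum_jh_jw_j^2$. Thus $A=\diag(h_1,h_2,h_3)+O(|\tau|^3)$, and
\[
F(V_\tau)=h_1h_2h_3+O(|\tau|^7),\qquad v=v_0+O(|\tau|^5),\quad v_0=(h_2h_3,\,h_3h_1,\,h_1h_2).
\]
Next, $M'(n)=(n\cdot\nabla_\xi)M-i(n\cdot\gamma_0)\partial_\lambda M$ at $(0,0)$. The last term is $O(|n||\tau|^4)$, since $\gamma_0$ and $\partial_\lambda M$ are both $O(|\tau|^2)$. As $\one\wedge v$ is orthogonal to $v$, the evenness of \eqref{a2} shows that $\alpha_2$ contributes nothing to $(\one\wedge v)\cdot\nabla_\xi(v\cdot Mv)$. Therefore
\[
G(V_\tau)=G_0(\tau)+O(|\tau|^{16}),\qquad G_0(\tau)=(\one\wedge v_0)\cdot\nabla_\xi\,(v_0\cdot\alpha_3v_0)\big|_{(0,0)} .
\]
The polynomials $h_1h_2h_3$ and $G_0$ are homogeneous of degrees $6$ and $15$. It is enough to show that they have no common zero $\tau\ne0$, for then $|\tau|^{-6}|F|+|\tau|^{-15}|G|$ is bounded below near $0$.

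\emph{No common zero.} Let $\tau\ne0$ and $h_j(\tau)=0$. By \eqref{moments}, $\tau_1\tau_2\ne0$ and $v_0=c\,e_j$ with $c=h_{j+1}h_{j+2}\ne0$. We evaluate \eqref{a3} for $w=e_j$, $\xi\perp e_j$ and $\lambda=0$.

Three nonzero wave vectors lying on the coordinate axes can add up to zero only if they lie on the same axis. So the three flows $\Phi_l''(\theta_l)$ contribute separately. For $l\ne j$ we have $k\cdot w=0$ in \eqref{bpm}, so $\beta_+$ and $\beta_-$ are both parallel to $w$ and the contribution vanishes. For $l=j$ we have $k\cdot\xi=0$, so $\beta_\pm=-\Phi_j'\pm i(\xi\cdot\Phi_j)e_j+O(|\xi|^2)$. It follows that
\[
e_j\cdot\alpha_3e_j=2i\,\xi\cdot\int_0^1\omega_j\Phi_j+O(|\xi|^2).
\]
Since $\one\wedge e_j=e_{j+1}-e_{j+2}$, \eqref{moments} gives $G_0(\tau)=6i(2\pi)^3j\,c^3\tau_1^2\tau_2\ne0$.
\end{proof}

\subsection{Conclusion of the linear case}

By Lemma~\ref{plane} we can fix $\rho>0$ such that $\|V_\tau\|<r_0/2$ for $|\tau|\le\rho$ and $(F,G)(V_\tau)\ne(0,0)$ for $|\tau|=\rho$. This sphere is compact, so there is $r_1\in(0,r_0/2)$ such that $(F,G)(W+V_\tau)\ne(0,0)$ whenever $\|W\|<r_1$ and $|\tau|=\rho$. For each such $W$, the set
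\begin{equation}\label{fibre}
\{\tau\in\C^2:\ |\tau|<\rho,\ (F,G)(W+V_\tau)=(0,0)\}
\end{equation}
is then a compact analytic subset of $\C^2$. A compact analytic subset of $\C^n$ is finite \cite[Theorem~14.3.1]{Rudin}, so \eqref{fibre} is finite.

Set $R_m^0=\min(\rho,r_1)$. Let $\mathscr P$ consist of the fields $U$ in the unit ball such that $(F,G)(RU)\ne(0,0)$ for all $R\in(0,R_m^0)$. In view of Lemma~\ref{crit}, only the density of $\mathscr P$ remains to be proved.

Fix $U$ in the unit ball, and consider the real-analytic function
\[
g(\tau,R)=(|F|^2+|G|^2)(RU+V_{R\tau}),\qquad \tau\in\R^2,\ |\tau|<1,\quad 0<R<R_m^0 .
\]
Let $Z$ be its zero set. By the finiteness of \eqref{fibre}, $Z$ meets each plane $\{R=\text{const}\}$ in a finite set. In particular $g\not\equiv0$, so every zero of $g$ has finite order. Thus $Z$ is covered by the countably many connected components $\Sigma$ of the analytic surfaces $\{\partial^\nu g=0,\ \nabla\partial^\nu g\ne0\}$, where $\nu$ is a multi-index.

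Each $\Sigma$ contains an arc on which $R$ is constant. (This is clear if $R$ is constant on $\Sigma$, and follows from the implicit function theorem otherwise.) So the analytic function $g|_\Sigma$ is not identically zero, and $Z\cap\Sigma$ has zero area. Consequently the projection of $Z$ onto the $\tau$-plane has measure zero.

Choose $\tau\to0$ outside this projection. The fields $U+V_\tau$ converge to $U$ in $\cH_0^\infty$ and eventually belong to $\mathscr P$. Theorem~\ref{lin} is proved.\qed

\begin{remark}
The function $G$ and the count above serve only to make $R_m^0$ independent of the flow. If one does not require this, the first case of Lemma~\ref{crit} is enough. Indeed, for real $\sigma$ we have $F\big(R(U+V_{(\sigma,0)})\big)=R^6q(\sigma)+O(R^7)$, where $q$ is a polynomial with leading term $(2\pi)^9\sigma^6$, and $q(\sigma)\neq0$ for all small $\sigma\ne0$.
\end{remark}

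\section{Nonlinear instability}\label{sec:nonlin}

We use the classical bootstrap around a fastest growing mode. It appears in \cite{GS,FSV,FPS} and, for the MHD equations, in \cite{Bouya,NV}. Working with the time-one map, as in Henry \cite[\S5.1]{Henry}, reduces it to an induction. Theorem~\ref{main} follows from Theorem~\ref{lin} and the next statement.

\begin{theorem}\label{nonlin}
Let $R_m,R_e>0$, $s>3/2$ and $U_s\in\cH_0^\infty$. If $R_mU_s$ is a dynamo, then the conclusion of Theorem~\ref{main} holds.
\end{theorem}

Let $b=e^{i\xi\cdot\theta}\beta$ and $\lambda$ be as in \eqref{eig} with $W=R_mU_s$. Choose $T\in(\mathbb N^*)^3$ with $T_j\xi_j\in2\pi\Z$, so that $b$ is $T$-periodic. Let $X^\sigma$ be the space of pairs of divergence-free fields in $\cH^\sigma_T$. From now on $\|\cdot\|$ is the norm of $X^s$. With $\mathbb P$ the Leray projector and $w=(u,b)$, system \eqref{pert} reads $\partial_tw=Lw+Q(w)$, where
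\[
Lw=\begin{pmatrix}R_e^{-1}\Delta u-\mathbb P(U_s\cdot\nabla u+u\cdot\nabla U_s)\\ R_m^{-1}\Delta b+\nabla\wedge(U_s\wedge b)\end{pmatrix},\qquad
Q(w)=\begin{pmatrix}\mathbb P\,\nabla\cdot(b\otimes b-u\otimes u)\\ \nabla\wedge(u\wedge b)\end{pmatrix}.
\]

\subsection{Proof of the instability}

The operator $L$ differs from $\diag(R_e^{-1}\Delta,R_m^{-1}\Delta)$ by a bounded operator $X^s\to X^{s-1}$. Iterating Duhamel's formula therefore transfers the usual heat bounds to $e^{tL}$:
\[
\|e^{tL}\|_{X^s\to X^s}\le C,\qquad\|e^{tL}\|_{X^{s-1}\to X^s}\le Ct^{-1/2}\qquad(0<t\le1).
\]
Since $H^s$ is an algebra, $Q$ is a bounded quadratic map $X^s\to X^{s-1}$. Apply the contraction principle in $C([0,1];X^s)$ to
\[
w(t)=e^{tL}w(0)+\int_0^te^{(t-t')L}Q(w(t'))\,dt' .
\]
We obtain $\eta_0>0$ such that the solution with real datum $w$, $\|w\|\le\eta_0$, exists on $[0,1]$, and its value $\Psi(w)$ at time $1$ satisfies
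\begin{equation}\label{map}
\|\Psi(w)-Kw\|\le C_1\|w\|^2,\qquad K=e^L .
\end{equation}

The operator $K$ is compact on $X^s$, because it factors through the compact embedding $X^s\subset X^{s-1}$. The growing mode $(0,b)$ is an eigenvector of $K$ with eigenvalue $e^{\lambda/R_m}$. So the spectral radius $r$ of $K$ exceeds $1$, and by compactness $r=|\mu|$ for some eigenvalue $\mu$.

Let $K\varphi=\mu\varphi$ with $\|\varphi\|=1$, taking $\varphi$ real if $\mu$ is real. If $\mu$ is not real, then $\Re\varphi$ and $\Im\varphi$ are linearly independent. In either case the datum $w_0=(u_0,b_0):=\Re\varphi$ satisfies $K^nw_0=\Re(\mu^n\varphi)$, and there are $c\in(0,1]$ and $C_2>0$ with
\begin{equation}\label{powers}
c\,r^n\le\|K^nw_0\|\le r^n,\qquad\|K^n\|\le C_2\,r^{3n/2}\qquad(n\ge0).
\end{equation}
The last bound comes from the spectral radius formula.

We claim that there is $\eta\in(0,\eta_0/2]$ such that, as long as $\delta r^n\le\eta$, the iterate $y_n=\Psi^n(\delta w_0)$ is defined and
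\begin{equation}\label{boot}
\|y_n-\delta K^nw_0\|\le\tfrac c2\,\delta r^n .
\end{equation}
This is trivial for $n=0$. If it holds for all $j<n$, then $\|y_j\|\le2\delta r^j\le\eta_0$, so $y_n$ is defined. By \eqref{map} and \eqref{powers},
\[
\|y_n-\delta K^nw_0\|=\Big\|\sum_{j<n}K^{n-1-j}\big(\Psi(y_j)-Ky_j\big)\Big\|
\le4C_1C_2\,\delta^2\sum_{j<n}r^{3(n-j)/2+2j}\le C_3(\delta r^n)^2,
\]
where $C_3=4C_1C_2/(\sqrt r-1)$. The claim follows with $\eta=\min\big(\eta_0/2,\,c/(2C_3)\big)$.

\subsection{The time of growth}

For $\delta\le\eta$, let $t_\delta$ be the largest integer $n$ with $\delta r^n\le\eta$. The solution issued from $\delta w_0$ exists on $[0,t_\delta]$. By \eqref{powers} and \eqref{boot},
\[
\|(u_\delta,b_\delta)(t_\delta)\|\ge\frac c2\,\delta r^{t_\delta}\ge\frac{c\eta}{2r}=:C_0,
\qquad
t_\delta=\Big\lfloor\frac{\ln(\eta/\delta)}{\ln r}\Big\rfloor=-\frac{\ln\delta}{\ln r}+O(1).
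\]
For $\delta>\eta$ we take $t_\delta=0$, since $\|\delta w_0\|\ge c\eta\ge C_0$. This proves Theorem~\ref{nonlin}, and with it Theorem~\ref{main}, with $C=\ln r$.\qed

\end{document}
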